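\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=3cm]{geometry}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Examples of geodesic links which become longer\\ in branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

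\maketitle

\begin{abstract}
A cyclic cover of a closed hyperbolic 3-manifold, branched along a null-homologous geodesic link, is again hyperbolic. Hamenst\"adt asked whether the link is always shorter in the cover than in the base. We show that the answer is no, in every degree, and that the length can increase exponentially. We construct geodesic links of length $L_n\to\infty$, in closed hyperbolic manifolds of bounded volume, whose length in the $d$-fold branched cover is at least $\kappa(d)e^{L_n/6}$ for every $d\geq2$ and all large $n$. The links travel far into a Margulis tube, where they trace out a high power of a pseudo-Anosov braid. The singular metric pulled back from the base shows that different periods of the braid give non-conjugate homomorphisms from a fixed Fuchsian group. A compactness argument, based on actions on $\R$-trees, then shows that only boundedly many of these fit along a unit of length of the branch locus.
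\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The length of the branch locus}

Let $M$ be a closed oriented hyperbolic 3-manifold. By a \emph{geodesic link} we mean a finite union $c\subset M$ of disjoint, oriented, simple closed geodesics. If $[c]=0$ in $H_1(M,\Z)$ then for every $d\geq2$ there is a cyclic $d$-fold cover $X\to M$ which is totally ramified along $c$. This is the three-dimensional case of a construction of Gromov and Thurston \cite{GT}.

The manifold $X$ has two natural metrics. One is pulled back from $M$ and has cone angle $2\pi d$ along the branch locus. The other is a smooth hyperbolic metric, whose existence follows from geometrisation; see \cite[\S4]{H}. We write $\ell(c)$ for the length of $c$ in $M$. We write $\ell_X(c)$ for the length, in the smooth hyperbolic metric, of the geodesic representative of the branch locus, and we use the same notation for individual components. The following question is posed in \cite[\S4]{H}.

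\begin{question*}[Hamenst\"adt]
Is it always true that $\ell_X(c)<\ell(c)$?
\end{question*}

Dividing $X$ by its deck group gives a hyperbolic cone metric on $M$ of angle $2\pi/d$. The question therefore asks whether reducing the cone angle from $2\pi$ to $2\pi/d$ shortens the singular locus. The earlier results which bear on it are as follows.

\begin{enumerate}
\item \textbf{Large degree.} When $(M,c)$ is fixed and $d\to\infty$, Thurston's Dehn filling theorem \cite{T} gives $\ell_X(c)\to0$. So, for a given link, the answer is yes for all but finitely many $d$.

\item \textbf{Wide tubes.} Hodgson and Kerckhoff \cite{HK} proved that, along a family of cone metrics, the length of the singular locus increases with the angle as long as the locus has an embedded tube of radius greater than $\sinh^{-1}(1/\sqrt2)$.

\item \textbf{Volume under drilling.} If the length increases along a family of cone metrics running from angle $0$ to angle $2\pi$, then Schl\"afli's formula gives $\vol(M\setminus c)\leq\vol(M)+\pi\ell(c)$. This inequality was proposed by Bridgeman \cite{Bri}, and Agol \cite{A} found by computer that it can fail. Its failure does not determine the lengths at the particular angles $2\pi/d$.
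\end{enumerate}

We show that \emph{the answer is no for every $d$, and no subexponential function of $\ell(c)$ bounds $\ell_X(c)$, even among manifolds $M$ of bounded volume.}

\subsection{Statement of the result}

\begin{theorem}\label{main}
For all sufficiently large even integers $n$ there is a closed oriented hyperbolic 3-manifold $M_n$ and a null-homologous geodesic link $c_n\subset M_n$ with the following properties.
\begin{enumerate}
\item The volume of $M_n$ is bounded independently of $n$.
\item The link $c_n$ has six components. Three of them, $c_{n,0},c_{n,1},c_{n,2}$, each have length $2\log n+O(1)$. The other three have total length at most $1$.
\item For every $d\geq2$ there are constants $\kappa>0$ and $n_0$ such that, if $n\geq n_0$ and $X_n\to M_n$ is a cyclic $d$-fold cover totally ramified along $c_n$, then
\[
\ell_{X_n}(c_{n,k})\geq\kappa n\qquad\text{for }k=0,1,2.
\]
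\end{enumerate}
In particular, $\ell_{X_n}(c_n)\geq\kappa'\exp\left(\ell(c_n)/6\right)$ for $n\geq n_0$, where $\kappa'>0$ depends only on $d$.
\end{theorem}

The inequality in the question thus fails both for the total length and component by component. The same links serve for all $d$. Some dependence of the constants on $d$ is unavoidable, by the first item in the list above. Our links are disconnected and the manifold varies with $n$, both of which the question allows. We do not determine what happens for knots, or for long links in one fixed manifold.

\subsection{Outline of the proof}

The links are constructed in \S\ref{links}. A geodesic which rises to Euclidean height comparable to $n$ in a cusp spends a length of only about $2\log n$ there, and yet it winds about $n$ times around the cusp torus. We take three such excursions, of exactly the same height and in three different directions. They meet each horospherical torus in six points. As the height increases, these points trace out $n/2$ periods of a pseudo-Anosov braid, at the end of which they merge in pairs. A very long Dehn filling gives the closed manifold $M_n$.

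Let $G$ be the orbifold fundamental group of a torus with six cone points of order $d$. Each period of the braid gives a homomorphism from $G$ to the orbifold group of $(M_n,c_n)$. None of these is injective, because the tori are compressible. In \S\ref{covers} we use the singular metric on $X_n$ to show that a fixed non-trivial element of $G$ nevertheless survives at all periods in a middle range, once $n$ is large. It follows that these homomorphisms have pairwise different kernels.

We then turn to the smooth metric. The key estimate, Theorem~\ref{key}, says that each of the middle homomorphisms sends the generators of $G$ to isometries which move a common point of $\HH^3$ a bounded distance. In \S\ref{counting} we deduce Theorem~\ref{main} from this by counting, and in \S\ref{proof-key} we prove the estimate. The proof follows Otal's approach to Thurston's double limit theorem \cite{O}. The principle that a high power of a pseudo-Anosov map produces a long region of bounded geometry, even when the surface is compressible, goes back to Namazi and Souto \cite{NS}; see also \cite{BMNS}. We prove directly the form of it that we need. The facts about $\R$-trees which enter are collected in Appendix~\ref{trees}.

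\section{A sequence of geodesic links}\label{links}

In this section we construct $(M_n,c_n)$ and prove the first two parts of Theorem~\ref{main}. We use the upper half-space model $\HH^3=\{(z,t):z\in\C,\ t>0\}$ and call $t$ the height.

\subsection{A congruence manifold}

Put $\omega=e^{2\pi i/3}$ and $m=42$. Let $\Gamma$ be the principal congruence subgroup of level $m$ in $\PSL(2,\Z[\omega])$. It is torsion-free, so $N=\HH^3/\Gamma$ is an oriented hyperbolic manifold of finite volume. The stabiliser of $\infty$ is the group of translations by $\Lambda=m\Z[\omega]$. We write $T=\C/\Lambda$.

The lower left entry of any other element of $\Gamma$ has modulus at least $m$. Hence the translates of the horoball $\{t\geq1/m\}$ have disjoint interiors, and $T\times(1/m,\infty)$ embeds in $N$.

Set $v=i\sqrt3\,m\in\Lambda$ and consider the following elements of $\Gamma$:
\[
g=\begin{pmatrix}1&0\\ m&1\end{pmatrix},\qquad
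P=\begin{pmatrix}1&v\\ 0&1\end{pmatrix}.
\]
For $k=0,1,2$ let $z_k=k(3+\omega)$ and $A_k(z)=\omega^kz+z_k$. The maps $A_k$ belong to $\PSL(2,\Z[\omega])$ and so normalise $\Gamma$. Put
\[
g_k=A_kgA_k^{-1},\qquad P_k=A_kPA_k^{-1}.
\]
Then $P_k$ is the translation by $\omega^kv$, so that
\begin{equation}\label{sum-zero}
P_0P_1P_2=1.
\end{equation}
Meanwhile $g_k$ is a primitive element of the stabiliser of $z_k$ in $\Gamma$. Reduction modulo $m$ shows that $z_0,z_1,z_2,\infty$ represent four different cusps of $N$.

Let $\beta_k\subset N$ be the image of the vertical geodesic above $A_k(-1/m)$. Since $g$ sends $(-1/m,t)$ to $(1/m,1/(m^2t))$, the curve $\beta_k$ consists of the two rays
\[
\{z_k\pm\omega^k/m\}\times[1/m,\infty),
\]
joined at a point where two translates of $\{t\geq1/m\}$ touch. The six points $z_k\pm\omega^k/m$ are distinct in $T$, and a point of $\HH^3$ lies in at most two of the horoballs. So $\beta=\beta_0\cup\beta_1\cup\beta_2$ is a union of three disjoint, properly embedded geodesics.

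We write $E\subset N$ for the compact manifold obtained by removing $T\times(1,\infty)$, together with small open horoball neighbourhoods of the other cusps, chosen away from $\beta$.

\subsection{A pseudo-Anosov braid}

Consider the convex set
\[
Y=\{y\in\C:|y|\leq1/21,\ \re y<0\},
\]
which contains $y_*=-1/m$ in its interior. For $(y,\tau)\in Y\times\R$, define six points of $T$ by
\begin{equation}\label{points}
x_k^{\pm}(y,\tau)=z_k\pm\omega^k(y+\tau v),\qquad k=0,1,2.
\end{equation}
We denote this configuration by $x(y,\tau)$. It has period $1$ in $\tau$. Notice that $\beta$ meets $T\times\{1\}$ in $x(y_*,0)$.

\begin{lemma}\label{distinct}
For every $(y,\tau)\in Y\times\R$, the six points \eqref{points} are distinct.
\end{lemma}

\begin{proof}
We use that $v$ is purely imaginary and that $\re\Z[\omega]=\frac12\Z$. If $x_k^+=x_k^-$ then $2(y+\tau v)\in\Lambda$. This gives $2\re y\in21\Z$, which is false.

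Suppose instead that points with different indices $k,l$ coincide. Then
\[
z_k-z_l+e(y+\tau v)\in\Lambda
\]
for some $e=\pm\omega^k\pm\omega^l$. We have $|e|^2\in\{1,3\}$, so $1/e\in\frac13\Z[\omega]$. Dividing by $e$ and taking real parts gives $\xi+\re y\in7\Z$, where
\[
\xi=\re\left(\frac{z_k-z_l}{e}\right)\in\frac16\Z.
\]
The argument of $e$ is a multiple of $\pi/6$, whereas that of $3+\omega$ lies strictly between $0$ and $\pi/6$. Therefore $\xi\neq0$, and so $1/6\leq|\xi|\leq2\sqrt7<6$. As $|y|\leq1/21$, this is a contradiction.
\end{proof}

Extend the motion $x(y_*,\tau)$, $0\leq\tau\leq1$, to an isotopy of $T$ starting at the identity. Its final map $\phi$ is a homeomorphism of the torus with six marked points. The next lemma can also be read as a statement about complements of straight closed curves in the 3-torus, whose geometry was studied by Hui and Purcell \cite{HP}.

\begin{lemma}\label{pA}
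The mapping class of $\phi$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
The velocities $u=\pm\omega^kv$ of the marked points are six distinct elements of $\Lambda$. Lifting the isotopy gives a lift of $\phi$ to $\C$ which commutes with $\Lambda$ and moves every lift of a marked point by the corresponding velocity.

Suppose $\phi$ is not pseudo-Anosov. By the Nielsen--Thurston classification, some power $\phi^q$, $q\geq1$, is isotopic relative to the marked points to a map $\psi$ which preserves an essential simple closed curve $\alpha$ of the punctured torus. This map has a lift $\tilde\psi$ which commutes with $\Lambda$ and moves each lifted marked point by $qu$.

If $\alpha$ bounds a disc in $T$, then the disc contains at least two marked points. A lift of the disc is carried by $\tilde\psi$ to its translate by some $\lambda\in\Lambda$. Both marked points then have $qu=\lambda$, although their velocities differ.

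Otherwise, the lifts of $\alpha$ divide $\C$ into strips indexed by $\Z$. The lattice shifts the index through a surjection $h\colon\Lambda\to\Z$, and $\tilde\psi$ shifts it by a constant. So $h(u)$ is the same for all six velocities. They occur in opposite pairs, whence $h(u)=0$ for all of them. This is impossible, since they span $\C$ over $\R$.
\end{proof}

\subsection{Three closed geodesics}

From now on $n$ is a large even integer. The element
\[
P^ng=\begin{pmatrix}1+nmv&nv\\ m&1\end{pmatrix}
\]
has trace $2+nmv$, so it is loxodromic with translation length $2\log n+O(1)$. Its fixed points are the roots of $z^2-nvz-nv/m$. We write them as $a_n$ and $nv-a_n$, where $a_n\to y_*$. The axis is a semicircle of radius $R_n=\frac12|nv-2a_n|$, which is comparable to $n$.

Let $c'_{n,k}\subset N$ be the oriented closed geodesic corresponding to $P_k^ng_k=A_kP^ngA_k^{-1}$, and let $c'_n$ be the union of these three curves.

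\begin{proposition}\label{shape}
For all large even $n$, $c'_n$ is an embedded link with three components, and the following hold.
\begin{enumerate}
\item As $n\to\infty$, $c'_n$ converges to $\beta$ on compact subsets of $N$, smoothly and with multiplicity one.
\item Let $1\leq t<R_n$ and write $t=2R_n\sqrt{s(1-s)}$ with $0<s<1/2$. Then $c'_n$ meets $T\times\{t\}$ transversely, in the configuration
\[
x\big((1-2s)a_n,\ ns\big).
\]
\item The link meets $T\times[R_n,\infty)$ only in the three points $(z_k,R_n)$, at which the strands $x_k^+$ and $x_k^-$ join.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=\{t\geq1\}$, and note that $(P^ng)^{-1}B=g^{-1}B$. A fundamental segment of the axis of $P^ng$ is made of two arcs: the one running from $g^{-1}B$ to $B$, and the one inside $B$.

The axis converges to the vertical line above $-1/m$. So the first arc converges smoothly to the common perpendicular of $g^{-1}B$ and $B$, which projects to $\beta_0\cap E$. The same applies after conjugating by $A_k$. For large $n$ we obtain three disjoint, properly embedded arcs in $E$, converging to $\beta\cap E$.

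For the second arc, parametrise the axis by
\[
s\longmapsto\Big((1-2s)a_n+nsv,\ 2R_n\sqrt{s(1-s)}\Big),\qquad0<s<1.
\]
The parameters $s$ and $1-s$ give the same height, and horizontal coordinates which are opposite modulo $\Lambda$. Applying $A_k$ gives part~2. Since $(1-2s)a_n\in Y$ for $s<1/2$, Lemma~\ref{distinct} shows that the six strands are disjoint below height $R_n$. At $s=1/2$ the horizontal coordinate is $nv/2\in\Lambda$, which gives part~3 and completes the proof that $c'_n$ is embedded. Finally, at bounded heights we have $s=O(n^{-2})$, so the strands converge to the vertical rays above $x(y_*,0)$. This completes part~1.
\end{proof}

\subsection{Closing the cusps}

Choose an exhaustion $(K_n)$ of $N$ by complements of horoball cusp neighbourhoods, such that $K_n$ contains $E\cup\big(T\times[1,2R_n]\big)$ in its interior. For each $n$, we fill all the cusps of $N$ along slopes which are very long, depending on $n$.

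Thurston's theorem \cite{T} (see also \cite[Chapter E]{BP}) says that all sufficiently long fillings are hyperbolic, of volume less than $\vol(N)$. As the slopes tend to infinity, their metrics converge smoothly to that of $N$ on compact sets, and the cores of the added solid tori are geodesics whose lengths tend to zero. The closed geodesics homotopic to the $c'_{n,k}$ converge smoothly to these curves.

We can therefore choose a filling $M_n$, and an embedding $K_n\to M_n$, with the following properties. The embedding changes the lengths of tangent vectors by a factor of at most~2. After a small isotopy, it takes $c'_{n,k}$ to a closed geodesic $c_{n,k}$ with $|\ell(c_{n,k})-\ell(c'_{n,k})|\leq1$. The complement of its image consists of solid tori whose geodesic cores have total length at most~1. From now on we regard $K_n$ as a subset of $M_n$.

We impose one condition on the slopes. At the cusp $z_k$, complete $g_k$ to a basis $g_k,g_k'$ of the peripheral subgroup and use a slope $g_k^qg_k'$ with $q$ large. Then $g_k$ generates the fundamental group of the added solid torus. Let $e_{n,k}$ be its core, oriented so as to represent $g_k^{-1}$, and define
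\[
c_n=\bigcup_{k=0}^2\big(c_{n,k}\cup e_{n,k}\big).
\]
By \eqref{sum-zero}, the class of this link in $H_1(M_n,\Z)$ is
\[
\sum_k\big(n[P_k]+[g_k]-[g_k]\big)=0.
\]
This proves parts~1 and~2 of Theorem~\ref{main}.

\section{The two metrics on the branched cover}\label{covers}

Fix $d\geq2$ and, for each $n$, a cyclic $d$-fold cover $X_n\to M_n$ totally ramified along $c_n$. All constants below may depend on $d$, but not on $n$. There are only finitely many such covers for each $n$, so it suffices to prove Theorem~\ref{main} for an arbitrary sequence of choices.

\subsection{Two actions of the orbifold group}

Regard $M_n$ as an orbifold with isotropy of order $d$ along $c_n$, and put $Q_n=\orb(M_n)$. This is the group of all lifts of deck transformations to the universal cover $\tilde X_n$. It contains $\Gamma_n=\pi_1(X_n)$ as a normal subgroup of index $d$.

The length metric pulled back from $M_n$ has cone angle $2\pi d$ along a geodesic link, so it is locally $\mathrm{CAT}(-1)$; see \cite{GT} and \cite[\S2]{SV}. Thus $\tilde X_n$ is a $\mathrm{CAT}(-1)$ space on which $Q_n$ acts by isometries. We refer to \cite{BH} for the basic properties of such spaces.

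\begin{lemma}\label{short-loops}
Let $\gamma$ be a loop of length $l$ in $M_n\setminus c_n$, based at $p$. Let $U\subset M_n$ be a connected open set containing the closed ball of radius $l$ about $p$. If $\gamma$ is trivial in $Q_n$, then it is trivial in $\orb(U)$.
\end{lemma}

\begin{proof}
The loop lifts to a closed loop of length $l$ in $\tilde X_n$. Balls in $\tilde X_n$ are convex, so the lift contracts within distance $l$ of its base point. It is therefore null-homotopic in a component of the preimage of $U$, and this component is an orbifold cover of $U$.
\end{proof}

The smooth hyperbolic metric on $X_n$ makes $\Gamma_n$ a cocompact lattice in $\PSL(2,\C)$.

\begin{lemma}\label{mostow}
The inclusion of $\Gamma_n$ extends to an embedding of $Q_n$ as a discrete subgroup of $\PSL(2,\C)$. A meridian of $c_{n,k}$ acts as a rotation of order $d$ about a lift of the closed geodesic of $X_n$ which is homotopic to the preimage of $c_{n,k}$.
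\end{lemma}

\begin{proof}
Mostow rigidity, applied to the conjugation action of $Q_n$ on $\Gamma_n$, extends the inclusion to a homomorphism from $Q_n$ to the isometry group of $\HH^3$. The image preserves orientation because the deck transformations do. It is discrete because it contains $\Gamma_n$ with finite index. The kernel is a finite normal subgroup. If it were non-trivial, its fixed set in $\tilde X_n$ would be a non-empty convex subset of the singular locus, and hence would lie in a single line. That line would be $\Gamma_n$-invariant, which is impossible.

A meridian $r$ fixes a singular line in $\tilde X_n$ pointwise. Let $\gamma$ generate the stabiliser of this line in $\Gamma_n$. The elements $r\gamma r^{-1}$ and $\gamma$ of $\Gamma_n$ agree on the line, so they are equal. In $\HH^3$, then, $r$ is an element of order $d$ commuting with the loxodromic element $\gamma$. It is therefore a rotation about the axis of $\gamma$.
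\end{proof}

\subsection{One homomorphism for each period of the braid}

Let $T(y,\tau)$ be the orbifold obtained from $T$ by putting cone points of order $d$ at $x(y,\tau)$. Give $E$ isotropy of order $d$ along $\beta\cap E$. Set
\[
G=\orb\big(T(y_*,0)\big),\qquad \Pi=\orb(E).
\]
These groups do not depend on $n$. Since $T(y_*,0)$ is a boundary component of $E$, there is a homomorphism $G\to\Pi$. By part~1 of Proposition~\ref{shape}, a diffeomorphism close to the identity takes $(E,\beta\cap E)$ to $(E,c_n\cap E)$. This gives a homomorphism
\[
\iota_n\colon\Pi\to Q_n.
\]
We suppress base points, so that all these homomorphisms are defined up to conjugation.

By Lemma~\ref{distinct}, the orbifolds $T(y,\tau)$ form a locally trivial family over the contractible space $Y\times\R$. Parallel transport identifies all their fundamental groups. By part~2 of Proposition~\ref{shape}, the suborbifold
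\[
U_n=T\times(1,R_n)\subset M_n
\]
is the restriction of this family to an arc in $Y\times\R$. So the fundamental group of every $T(y,\tau)$ is identified with $\orb(U_n)$, and hence maps to $Q_n$. When $j$ is an integer, $T(y_*,j)$ is the same orbifold as $T(y_*,0)$, and we obtain
\[
\rho_{n,j}\colon G=\orb\big(T(y_*,j)\big)\cong\orb(U_n)\longrightarrow Q_n.
\]
The map $\rho_{n,0}$ is the composition of $G\to\Pi$ with $\iota_n$. We can choose the representatives so that
\begin{equation}\label{monodromy}
\rho_{n,j}=\rho_{n,0}\circ\Phi^j,
\end{equation}
where $\Phi$ is an automorphism of $G$ given by transport from $\tau=1$ to $\tau=0$. Thus $\Phi$ is induced by $\phi^{-1}$.

Let $b\in G$ be the class of the circle of radius $1/2$ about $z_0=0$. This circle encloses the two cone points $x_0^\pm$ and no others. It splits $G$ as an amalgamated product in which one factor is $\Z/d*\Z/d$, and $b$ is the product of generators of the two cyclic groups. In particular $b$ has infinite order.

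\begin{definition}
A sequence of homomorphisms $\sigma_n$ defined on a group $H$ is \emph{eventually injective} if, for every $h\in H\setminus\{1\}$, we have $\sigma_n(h)\neq1$ for all sufficiently large $n$.
\end{definition}

The periods that we use are those in the range
\[
W_n=\Z\cap[n/8,\,n/4].
\]

\begin{proposition}\label{homs}
The homomorphisms above have the following properties.
\begin{enumerate}
\item $\rho_{n,n/2}(b)=1$.
\item The sequence $(\iota_n)$ is eventually injective.
\item For every $h\in G\setminus\{1\}$ there is $n(h)$ such that $\rho_{n,j}(h)\neq1$ whenever $n\geq n(h)$ and $j\in W_n$.
\item For large $n$, the homomorphisms $\rho_{n,j}$, $j\in W_n$, have pairwise different kernels.
\end{enumerate}
\end{proposition}

\begin{proof}
At a height just below $R_n$, the points $x_k^\pm$ are very close to $z_k$. The circle of radius $1/2$ about $z_0$ at this height bounds a disc which passes over the top of the link and is disjoint from $c_n$. So it is trivial in $Q_n$. The parameter $(y,\tau)$ of this level is close to $(0,n/2)$. Join it to $(y_*,n/2)$ by first moving $\tau$ and then moving $y$. Throughout, $x_k^\pm$ stays within distance $1/10$ of $z_k$, so no cone point crosses the circle. This proves part~1.

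Represent a non-trivial element of $\Pi$ by a loop in $E\setminus\beta$. The corresponding loops in $M_n$ have bounded length. Hence the balls which appear in Lemma~\ref{short-loops} lie in the interior of a fixed truncation $E'\supset E$ of $N$. For large $n$, a diffeomorphism close to the identity takes $(E',\beta\cap E')$ to $(E',c_n\cap E')$. The first pair is obtained from $(E,\beta\cap E)$ by adding collars, so its orbifold group is $\Pi$. Part~2 now follows from Lemma~\ref{short-loops}.

For part~3, let $j\in W_n$ and consider the level with $s=j/n$. Its cross-section is $T(y,j)=T(y,0)$, where $y=(1-2s)a_n$ lies in a fixed compact convex subset of $Y$ containing $y_*$. So $\rho_{n,j}(h)$ is represented by a loop at this level whose Euclidean length is bounded in terms of $h$ alone. The height lies between $\frac{\sqrt7}{4}R_n$ and $\frac{\sqrt3}{2}R_n$. Therefore the length of the loop in $M_n$ is $O(1/n)$, while its distance from $\partial U_n$ is bounded below by a positive constant. The loop is non-trivial in $\orb(U_n)$, and Lemma~\ref{short-loops} applies again.

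Finally, suppose that $\rho_{n,j}$ and $\rho_{n,j+q}$ have the same kernel, where $q>0$ and $j,j+q\in W_n$. By \eqref{monodromy}, the sequence $(\ker\rho_{n,i})_{i\in\Z}$ has period $q$. There is an $i\in W_n$ with $i\equiv n/2$ modulo $q$, and part~1 gives $\rho_{n,i}(b)=1$. For $n\geq n(b)$ this contradicts part~3.
\end{proof}

\section{The proof assuming a key estimate}\label{counting}

In this section, distances are measured in $\HH^3$, on which $Q_n$ acts as in Lemma~\ref{mostow}. Given a group $H$ with a finite generating set $F$, and a homomorphism $\sigma\colon H\to\PSL(2,\C)$, put
\[
D(\sigma)=\inf_{p\in\HH^3}\ \max_{f\in F}\ \dist\big(p,\sigma(f)p\big).
\]
For $H=G$ we fix a generating set $F$ which contains meridians $r_0,r_1,r_2$ of the cone points $x_0^+,x_1^+,x_2^+$. We also fix a finite generating set of $\Pi$.

\begin{theorem}\label{key}
There is a constant $K$ such that $D(\rho_{n,j})<K$ for all large $n$ and all $j\in W_n$.
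\end{theorem}

The proof is given in \S\ref{proof-key}. To apply the theorem we need to bound the number of elements of $Q_n$ which move a point a bounded distance.

\begin{lemma}\label{few}
For every $K'>0$ there is a constant $C=C(K',d)$ with the following property. Let $p\in\HH^3$ and suppose that the set
\[
Q_n(p)=\{q\in Q_n:\dist(p,qp)\leq K'\}
\]
generates a subgroup which preserves no geodesic. Then $Q_n(p)$ has at most $C$ elements.
\end{lemma}

\begin{proof}
Consider the preimage in $\HH^3$ of the thin part of $X_n$, for a fixed Margulis constant. Its components are tubes around geodesics, and $Q_n$ permutes them because it normalises $\Gamma_n$. There is $\epsilon=\epsilon(K')>0$ such that, if a non-trivial element of $\Gamma_n$ moves $p$ by less than $\epsilon$, then the closed ball of radius $K'$ about $p$ lies in one tube \cite{BM}. In that case every element of $Q_n(p)$ would preserve the tube and its core, contrary to the hypothesis.

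So the orbit $\Gamma_np$ is $\epsilon$-separated, as is each of its $d$ translates by coset representatives of $\Gamma_n$ in $Q_n$. Comparing volumes of balls gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{key}]
Only part~3 remains to be proved. We first note that, for large $n$ and $j\in W_n$, the group $\rho_{n,j}(G)$ preserves no geodesic. Indeed, $d$-th powers in $Q_n$ lie in $\Gamma_n$, and the stabiliser of a geodesic in $\Gamma_n$ is cyclic. On the other hand, $G$ is a cocompact Fuchsian group, so it contains elements $h_1,h_2$ with $[h_1^d,h_2^d]\neq1$. By part~3 of Proposition~\ref{homs}, this commutator survives under all the $\rho_{n,j}$ in question.

Fix $k$ and write $l=\ell_{X_n}(c_{n,k})$. Choose a set $Z\subset\HH^3$ of at most $l+1$ points whose images in $X_n$ are 1-dense in the corresponding closed geodesic.

Let $j\in W_n$. Theorem~\ref{key} gives a point $p_j$ which every element of $\rho_{n,j}(F)$ moves by less than $K$. By Lemma~\ref{mostow}, $\rho_{n,j}(r_k)$ is a rotation of order $d$ about a lift of our closed geodesic. The distance $\varrho$ from $p_j$ to this lift therefore satisfies
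\[
\sinh(\varrho)\sin(\pi/d)\leq\sinh(K/2).
\]
After conjugating $\rho_{n,j}$ by an element of $\Gamma_n$, we may assume that $p_j$ is within a bounded distance of some $p\in Z$. Then $\rho_{n,j}(F)\subset Q_n(p)$, for a value of $K'$ which depends only on $K$ and $d$.

By the first paragraph, Lemma~\ref{few} applies at $p$. So each point of $Z$ accounts for at most $C^{|F|}$ homomorphisms. Conjugation does not change kernels, so part~4 of Proposition~\ref{homs} shows that different $j\in W_n$ give different homomorphisms. We conclude that
\[
\frac n8-1\leq|W_n|\leq(l+1)\,C^{|F|}.
\]
This gives $l\geq\kappa n$ for large $n$. The last assertion of Theorem~\ref{main} follows, because $\ell(c_n)=6\log n+O(1)$.
\end{proof}

\section{Proving the key estimate}\label{proof-key}

The proof of Theorem~\ref{key} needs a curve of bounded length at each end of the braid. At the top, $b$ is trivial. At the bottom, the bound comes from the rigidity of the fixed piece $E$. We establish this first, and then show that the two bounds prevent the homomorphisms in between from degenerating.

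\subsection{Control at the bottom of the braid}

Restricting any one of the covers $X_n\to M_n$ to $E$ gives a compact connected oriented manifold $\hat E$, which is a $d$-fold orbifold cover of $E$. We fix this cover once and for all.

\begin{lemma}\label{acyl}
The manifold $\hat E$ is irreducible, has incompressible boundary, and contains no essential annulus or torus.
\end{lemma}

\begin{proof}
Extend $\hat E\to E$ to a cover $\hat N\to N$ branched along $\beta$. The pulled-back length metric is complete and locally $\mathrm{CAT}(-1)$, so the universal cover $V$ of $\hat N$ is $\mathrm{CAT}(-1)$. In particular $\hat E$ is aspherical and hence, by the Poincar\'e conjecture, irreducible.

Near $\partial E$, vertical projection onto the closed cusp neighbourhoods is a 1-Lipschitz retraction which preserves both $\beta$ and its complement. It lifts to $\hat N$, so the closed cusp neighbourhoods of $\hat N$ are locally convex. The components of their preimage in $V$ are thus convex, and so simply connected. This shows that $\partial\hat E$ is incompressible.

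Two different such components $H,H'$ are a positive distance apart. As $V$ is $\mathrm{CAT}(-1)$, the nearest-point projection of $H'$ to $H$ is bounded. An element of $\pi_1(\hat E)$ which preserves both components therefore has a bounded orbit, hence a fixed point, and so is trivial. This excludes essential annuli.

Finally, consider a subgroup $\Z^2\subset\pi_1(\hat E)$. It contains no element acting with an axis, because the centraliser of such an element is cyclic. So its non-trivial elements are parabolic, and move some points of $V$ arbitrarily little. This can happen only far inside a cusp. Each non-trivial element therefore preserves one of the components $H$, which is unique by the previous paragraph. The whole subgroup preserves $H$ and is peripheral. This excludes essential tori.
\end{proof}

\begin{proposition}\label{bottom}
The sequence $D(\iota_n)$ is bounded. Consequently, for each $h\in G$, the translation length of $\rho_{n,0}(h)$ in $\HH^3$ is bounded independently of $n$.
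\end{proposition}

\begin{proof}
The homomorphisms $\iota_n$ have discrete images and are eventually injective. If $D(\iota_n)$ were unbounded, Proposition~\ref{limit-tree} would give a small action of $\Pi$ on an $\R$-tree with no fixed point. By Lemma~\ref{acyl} and Theorem~\ref{MS}, the finite-index subgroup $\pi_1(\hat E)$ fixes a point. Then $\Pi$ has a finite orbit and so fixes a point too, a contradiction. The second statement holds because $\rho_{n,0}$ factors through $\iota_n$.
\end{proof}

\subsection{Laminations}

Let $G_0$ be a torsion-free characteristic subgroup of finite index in $G$. It is the fundamental group of a closed oriented surface $S$, on which we fix a hyperbolic metric. The automorphism $\Phi$ preserves $G_0$. The map $S\to T$ has local degree $d\geq2$ above each marked point, so the invariant foliations given by Lemma~\ref{pA} lift to foliations without one-pronged singularities. Thus $\Phi$ induces a pseudo-Anosov mapping class of $S$.

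We use the following standard properties of its attracting and repelling geodesic laminations $\lambda^+$ and $\lambda^-$; see \cite{CB}. They are distinct, each of their half-leaves is dense, and their complementary regions are ideal polygons. Any Hausdorff limit of the iterates of a simple closed geodesic, as the exponent tends to $\pm\infty$, is a geodesic lamination containing $\lambda^\pm$.

A component of the preimage in $S$ of the circle defining $b$ is an essential simple closed curve. It is represented by a power $\alpha\in G_0$ of $b$. We write $\alpha_q$ for the simple closed geodesic representing $\Phi^q(\alpha)$. Its length tends to infinity with $|q|$.

If $\nu$ is a measured geodesic lamination, then by the \emph{$\nu$-measure} of a geodesic segment we mean the measure of the set of leaves which cross the interior of a lift of the segment to $\HH^2$.

\begin{lemma}\label{crossing}
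Let $\nu$ be a non-zero measured geodesic lamination on $S$ whose support is not $\lambda^+$. For every $A>0$ there are $L,q_0>0$ such that, for $q\geq q_0$, every segment of $\alpha_q$ of length at least $L$ has $\nu$-measure at least $A$. If the support is not $\lambda^-$, the same holds for $q\leq-q_0$.
\end{lemma}

\begin{proof}
Suppose the first statement fails. Then there are segments of $\alpha_{q_i}$, with $q_i\to\infty$, whose lengths tend to infinity and whose $\nu$-measures are less than $A$. Based at their midpoints, a subsequence converges to a complete geodesic $\eta$. Transverse crossing is an open condition, so every segment of $\eta$ has $\nu$-measure at most $A$.

The geodesic $\eta$ is a leaf of a lamination containing $\lambda^+$. It is therefore either a leaf of $\lambda^+$ or a diagonal of a complementary polygon. In both cases, its ends accumulate on all of $\lambda^+$. Since $\lambda^+$ is minimal and filling, and is not the support of $\nu$, some segment of a leaf of $\lambda^+$ has positive $\nu$-measure. The geodesic $\eta$ passes arbitrarily close to this segment infinitely often. So it has infinite $\nu$-measure, a contradiction. The second statement is proved in the same way.
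\end{proof}

\subsection{Proof of Theorem~\ref{key}}

Suppose the theorem is false. Along a subsequence there are $j_n\in W_n$ such that the homomorphisms $\sigma_n=\rho_{n,j_n}$ satisfy
\[
D_n:=D(\sigma_n)\longrightarrow\infty.
\]
Put $q_n^+=n/2-j_n$ and $q_n^-=-j_n$, so that $q_n^\pm\to\pm\infty$. By \eqref{monodromy},
\[
\sigma_n\big(\Phi^{q_n^+}(\alpha)\big)=\rho_{n,n/2}(\alpha),\qquad
\sigma_n\big(\Phi^{q_n^-}(\alpha)\big)=\rho_{n,0}(\alpha).
\]
The first of these is trivial, by part~1 of Proposition~\ref{homs}. Proposition~\ref{bottom} applies to the second. So, for both signs,
\begin{equation}\label{bounded}
\text{the translation length of }\sigma_n\big(\Phi^{q_n^\pm}(\alpha)\big)\text{ is bounded.}
\end{equation}
We will contradict this for one of the signs.

The $\sigma_n$ have discrete images and, by part~3 of Proposition~\ref{homs}, are eventually injective. After passing to a further subsequence, Proposition~\ref{limit-tree} gives a small action of $G$ on an $\R$-tree $\mathcal T$ with no fixed point. It also gives points $p_n\in\HH^3$ and $o\in\mathcal T$ such that
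\begin{equation}\label{convergence}
D_n^{-1}\,\dist\big(p_n,\sigma_n(h)p_n\big)\longrightarrow\dist_{\mathcal T}(o,ho)\qquad\text{for every }h\in G.
\end{equation}
The finite-index subgroup $G_0$ has no fixed point either. By Theorem~\ref{skora}, its minimal subtree is dual to a non-zero measured geodesic lamination $\nu$ on $S$.

Fix a point $\zeta$ of the universal cover $\HH^2$ of $S$. The point $o$ is at a finite distance from the minimal subtree, and segments of bounded length in $\HH^2$ have bounded $\nu$-measure. So there is a constant $B$ such that
\begin{equation}\label{dual}
\big|\dist_{\mathcal T}(ho,h'o)-\nu([u,u'])\big|\leq B
\end{equation}
whenever $h,h'\in G_0$ and the points $u,u'\in\HH^2$ lie within $\diam(S)$ of $h\zeta,h'\zeta$ respectively.

The support of $\nu$ differs from at least one of $\lambda^+$ and $\lambda^-$. Choose the corresponding sign, and write $q_n=q_n^\pm$ and $\gamma_n=\Phi^{q_n}(\alpha)$. Let $L$ be given by Lemma~\ref{crossing} with $A=2B+2$.

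For large $n$, we can choose equally spaced points $(u_i)_{i\in\Z}$ along the axis of $\gamma_n$ in $\HH^2$, with spacing between $L$ and $2L$, such that $u_{i+I}=\gamma_nu_i$ for some $I\geq1$. Choose $h_i\in G_0$ such that $h_i\zeta$ is within $\diam(S)$ of $u_i$ and $h_{i+I}=\gamma_nh_i$. These choices depend on $n$, but the elements $h_i^{-1}h_{i+1}$ and $h_i^{-1}h_{i+2}$ lie in a finite subset of $G_0$ which does not.

Each segment $[u_i,u_{i+1}]$ has $\nu$-measure at least $A$. A leaf crosses the axis at most once, so
\[
\nu([u_i,u_{i+2}])\geq\nu([u_i,u_{i+1}])+\nu([u_{i+1},u_{i+2}]).
\]
Together with \eqref{dual}, this gives
\[
\dist_{\mathcal T}(h_io,h_{i+2}o)\geq
\max\big\{\dist_{\mathcal T}(h_io,h_{i+1}o),\ \dist_{\mathcal T}(h_{i+1}o,h_{i+2}o)\big\}+2.
\]

Now put $w_i=\sigma_n(h_i)p_n\in\HH^3$. The convergence in \eqref{convergence} is uniform on finite sets. Hence, for large $n$ and all $i$,
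\[
\dist(w_i,w_{i+2})\geq\max\big\{\dist(w_i,w_{i+1}),\ \dist(w_{i+1},w_{i+2})\big\}+D_n+\delta,
\]
where $\delta$ is the constant of Lemma~\ref{chain}. That lemma gives $\dist(w_0,w_i)\geq iD_n$ for all $i\geq0$. Since $w_{kI}=\sigma_n(\gamma_n)^kw_0$, the translation length of $\sigma_n(\gamma_n)$ is at least $D_n$. This contradicts \eqref{bounded}. The proof of Theorem~\ref{key} is complete, and with it that of Theorem~\ref{main}. \qed

\appendix

\section{Technical results on actions on trees}\label{trees}

An isometric action on an $\R$-tree is \emph{small} if no subgroup which fixes a non-degenerate arc pointwise contains a free group of rank two. For faithful representations, the following result is due to Morgan and Shalen, and in this geometric form to Bestvina \cite{Be} and Paulin \cite{P}. We recall why eventual injectivity is enough.

\begin{proposition}\label{limit-tree}
Let $H$ be a finitely generated group. Let $\sigma_n\colon H\to\PSL(2,\C)$ be an eventually injective sequence of homomorphisms with discrete images, and suppose that $D_n=D(\sigma_n)\to\infty$. After passing to a subsequence, there is a small action of $H$ on an $\R$-tree $\mathcal T$ with no fixed point, together with points $p_n\in\HH^3$ and $o\in\mathcal T$, such that
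\[
D_n^{-1}\,\dist\big(p_n,\sigma_n(h)p_n\big)\to\dist_{\mathcal T}(o,ho)\qquad\text{for all }h\in H.
\]
\end{proposition}

\begin{proof}
Choose $p_n$ to realise the infimum defining $D_n$ to within $1$. The construction of \cite{Be,P} gives a limit of the actions on $(\HH^3,D_n^{-1}\dist,p_n)$. It is an action on an $\R$-tree, with no fixed point and with the stated convergence. This step uses neither injectivity nor discreteness.

To see that the action is small, suppose that $h_1,\ldots,h_4$ fix a non-degenerate arc. The arc is a limit of geodesic segments $J_n\subset\HH^3$, of length comparable to $D_n$, whose endpoints are moved by $o(D_n)$ under each $\sigma_n(h_i)$. On frames based in the middle third of $J_n$, each $\sigma_n(h_i)$ then agrees with a screw motion along $J_n$, of translation length $o(D_n)$, up to an error which is exponentially small in $D_n$.

Screw motions with a common axis commute. So, after conjugating the midpoint of $J_n$ to a fixed point, both $\sigma_n([h_1,h_2])$ and $\sigma_n([h_3,h_4])$ tend to the identity. They generate a discrete group. By the Zassenhaus lemma, for large $n$ they lie in a connected nilpotent subgroup of $\PSL(2,\C)$, and so they commute. Eventual injectivity now shows that $[h_1,h_2]$ and $[h_3,h_4]$ commute in $H$. Thus the pointwise stabiliser of the arc is metabelian.
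\end{proof}

We use two theorems about small actions.

\begin{theorem}[Morgan--Shalen \cite{MS}]\label{MS}
Let $V$ be a compact, orientable, irreducible 3-manifold with non-empty incompressible boundary and no essential annuli or tori. Then every small action of $\pi_1(V)$ on an $\R$-tree has a fixed point.
\end{theorem}

\begin{theorem}[Skora \cite{S}]\label{skora}
Let $S$ be a closed hyperbolic surface. Every minimal small action of $\pi_1(S)$ on an $\R$-tree with no fixed point is equivariantly isometric to the action on the tree dual to a measured geodesic lamination on $S$.
\end{theorem}

Lastly, we record a standard criterion for a chain of points in a hyperbolic space to make linear progress.

\begin{lemma}\label{chain}
There is a constant $\delta>0$ with the following property. Let $a>0$ and let $w_0,w_1,\ldots$ be points of $\HH^3$ such that, for all $i$,
\[
\dist(w_i,w_{i+2})\geq\max\big\{\dist(w_i,w_{i+1}),\ \dist(w_{i+1},w_{i+2})\big\}+a+\delta.
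\]
Then $\dist(w_0,w_i)\geq ia$ for all $i$.
\end{lemma}

\begin{proof}
Write $d_{i,j}=\dist(w_i,w_j)$. We take for $\delta$ the constant in Gromov's four-point inequality for $\HH^3$, so that
\[
d_{0,i}+d_{i-1,i+1}\leq\max\big\{d_{0,i+1}+d_{i-1,i},\ d_{0,i-1}+d_{i,i+1}\big\}+\delta.
\]
We show by induction that $d_{0,i}\geq d_{0,i-1}+a$. For $i=1$ this follows from $d_{0,1}\geq d_{0,2}-d_{1,2}$. If it holds for $i$, then the left-hand side above exceeds $d_{0,i-1}+d_{i,i+1}+\delta$. The maximum is therefore attained by its first entry, and the hypothesis gives $d_{0,i+1}\geq d_{0,i}+a$.
\end{proof}

\end{document}
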